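\documentclass{amsart}
\usepackage{amssymb,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\jr}{\langle r\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\E}{\mathcal{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\ang}{{\not\negmedspace\nabla}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Strauss conjecture with slowly varying damping]
{The Strauss conjecture for the wave equation with slowly varying damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove small data global existence above the Strauss exponent $1+\sqrt2$ for three dimensional semilinear wave equations with a damping coefficient $a(x)\ge0$ that need not decay, be bounded, or be radial. The only assumption is that the gradient of $\log(a+(1+|x|)^{-1})$ is $O(|x|^{-1+\eta})$ for every $\eta>0$. No single $\eta>0$ suffices: for each one we construct a damping that raises the critical exponent. We also show that weak damping along one ray forces blow up below the Strauss exponent. In particular, a slowly varying damping that is scattering in one open cone has critical exponent exactly $1+\sqrt2$, however strong it is elsewhere. The existence proof combines an $r^p$-weighted estimate with a Sobolev inequality on outgoing cones and commutes only with $\partial_t$.
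\end{abstract}

\maketitle

\section{Introduction}

We ask how much must be assumed about a spatially dependent damping for the Strauss conjecture to hold. The equation is
\begin{equation}\label{main}
\begin{cases}
\partial_t^2w-\Delta w+a(x)\partial_tw=F_p(w),\quad (t,x)\in\R_+\times\R^3,\\
w(0,\cdot)=\varepsilon w_{(0)},\quad \partial_tw(0,\cdot)=\varepsilon w_{(1)},
\end{cases}
\end{equation}
where $w_{(0)},w_{(1)}\in C_c^\infty(\R^3)$ are real, $a\ge0$ is locally Lipschitz, and $F_p\in C^1(\R)$ obeys
\begin{equation}\label{Fp}
|F_p(w)|+|w||F_p'(w)|\lesssim|w|^p\quad\text{for }|w|\ll1.
\end{equation}
Solutions are taken in $C_tH^2\cap C^1_tH^1\cap C^2_tL^2$, with finite speed of propagation. Writing $\jr=1+|x|$, we call $a$ \emph{slowly varying} if for every $\eta>0$
\begin{equation}\label{slow}
|\nabla a|\le K_\eta\jr^{-1+\eta}\bigl(a+\jr^{-1}\bigr)\quad\text{a.e.}
\end{equation}
This class is closed under sums. It contains $a_0\jr^{-1-\delta}$ for all $a_0\ge0$ and all real $\delta$, and every $a\ge0$ with $|\nabla a|\lesssim\jr^{-2}$. It also contains coefficients that are effective in some directions and absent in others, such as
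\begin{equation}\label{half}
a(x)=e^{-\jr/x_1}\ \text{ for }x_1>0,\qquad a(x)=0\ \text{ for }x_1\le0,
\end{equation}
for which $|\nabla a|\lesssim_\eta\jr^{-1}a^{1-\eta}$. Conditions of the last type are familiar from energy decay on compact domains \cite{BH}.

Let $p_c(n)$ denote the positive root of $(n-1)p^2-(n+1)p-2=0$, so that $p_c(3)=1+\sqrt2$ and $p_c(4)=2$. Without damping, John \cite{John} proved global existence for $p>p_c(3)$ and blow up for $p<p_c(3)$, and Schaeffer \cite{Sch} proved blow up at $p_c(3)$. See \cite{GLS,YZ} for higher dimensions.

For damped equations, the known results are organized by the decay rate of $a$. If $a\approx\jr^{-\alpha}$ with $\alpha<1$, the exponent is of Fujita type \cite{ITY,NSW}. For scattering damping, $a\lesssim\jr^{-1-\delta}$ with $\delta>0$, blow up for $p\le p_c(3)$ is treated in \cite{LT,LLTW,ITW}, and existence for small coefficients follows from \cite{MW}. Our starting point is the theorem of Adamson, Metcalfe, and Wang \cite{AMW1}, who obtained global existence for $p>1+\sqrt2$ when $a=a_0\jr^{-1-\delta}$ with any $a_0,\delta>0$. For critical damping $a\sim\mu/|x|$, blow up for $p\le\max(p_c(3+\mu),2)$ is studied in \cite{IS,LLTW,Li}. The matching existence result for $a=\mu\jr^{-1}$ is proved in \cite{AMW2} when $\mu\le1/7$, and large $\mu$ is considered in \cite{Sob}.

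Our main theorem dispenses with the decay rate, the symmetry, and the explicit form of the coefficient.

\begin{theorem}\label{thm1}
Let $a\ge0$ be slowly varying, and set $\mu=\min\{1,\liminf_{|x|\to\infty}|x|a(x)\}$. If $p>p_c(3+\mu)$, and in particular if $p>1+\sqrt2$, then \eqref{main} has a global solution for all sufficiently small $\varepsilon>0$. For given $p$ and $\mu$, \eqref{slow} is needed for only one value $\eta=\eta(p,\mu)>0$.
\end{theorem}

For the converse, only the least damped direction matters. We say that \emph{blow up occurs} for $(a,p)$ if \eqref{main} with $F_p(w)=|w|^p$ has no global solution for any $\varepsilon>0$ and any nonnegative data that are not both zero.

\begin{theorem}\label{thm2}
Let $a\ge0$ be slowly varying, $\omega_0\in\Sp$, and $\mu\ge0$. Blow up occurs for $1<p<p_c(3+\mu)$ if
\begin{equation}\label{ray}
\liminf_{R\to\infty}\frac1{\log R}\int_0^Ra(s\omega_0)\,ds\le\mu.
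\end{equation}
It occurs for $p=p_c(3+\mu)$ as well if, for some $C,\delta>0$, all $r\ge1$, and all $\omega\in\Sp$ near $\omega_0$,
\begin{equation}\label{horn}
r\,a(r\omega)\le\mu+C|\omega-\omega_0|^2+Cr^{-\delta}.
\end{equation}
\end{theorem}

\begin{corollary}\label{cor}
Let $a\ge0$ be slowly varying, $\delta>0$, and $p>1$.
\begin{enumerate}
\item If $a\lesssim\jr^{-1-\delta}$ in some open cone, then small data global existence holds if and only if $p>1+\sqrt2$.
\item If $r\,a(r\omega)=A(\omega)+O(r^{-\delta})$ with $A\in C^2(\Sp)$, then it holds if and only if $p>\max\{p_c(3+\min A),2\}$.
\end{enumerate}
\end{corollary}

The first part applies to \eqref{half}, which has a positive limit along every ray in a half-space.

One might hope that Theorem \ref{thm1} holds for every $a\ge0$, since damping only removes energy. This is false, and the exponent in \eqref{slow} cannot be relaxed by any fixed amount.

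\begin{theorem}\label{thm3}
For each $0<\eta<1$ there is a smooth $a$ with
\[0\le a\lesssim\jr^{-1+\eta/2},\qquad|\nabla a|\lesssim\jr^{-2+\eta}\]
for which blow up occurs whenever $p\ge1+\sqrt2$ and $4p(p^2-2p-1)<\eta(5-2p)$. This includes an interval of powers above $1+\sqrt2$.
\end{theorem}

Our results are three dimensional. They do not determine the exact critical power of every slowly varying $a$; for instance, the existence proof requires $p>2$.

In \cite{AMW1,AMW2} the damping is conjugated into a good derivative (compare \cite{GKW}), and the equation is commuted with scaling, rotations, and translations. We keep the $r^p$-weights of Dafermos and Rodnianski \cite{DR} used there, and we build the conjugation into the multiplier $r^\gamma(\partial_t+\partial_r+\frac1r+\frac a2)$. Only one error term is left, and it involves the undifferentiated solution. We bound it one frequency at a time, using multiplier identities for the Helmholtz equation in the spirit of \cite{PV}. A Sobolev inequality on a single outgoing cone then replaces the Klainerman--Sobolev estimates.

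The blow up proofs use positive solutions of the adjoint equation, following \cite{YZ,ZH,LLTW,ITW}, but ours are concentrated near one direction. The coefficient in Theorem \ref{thm3} is a sequence of thin parabolic mirrors, which reflect the tail of the solution into a beam.

\section{Notation}

We write $r=|x|$, $\omega=x/r$, $\nabla=\omega\partial_r+\ang$, $p'=p/(p-1)$, and
\[\Box=\partial_t^2-\Delta,\qquad L=\Box+a\partial_t,\qquad L^*=\Box-a\partial_t,\qquad b=a+\jr^{-1}.\]
If \eqref{slow} holds for a given $\eta$, then
\begin{equation}\label{b}
|\nabla a|+|\nabla b|\lesssim\jr^{\eta-1}b,\qquad b\le\exp(C\jr^\eta),
\end{equation}
where the second bound follows from the first by integration along rays. We translate time so that the data are given at $t=t_0>0$ and are supported in $\{r\le t_0\}$. Solutions of \eqref{main} are then supported in $\{r\le t\}$.

Let $u=t-r$. To functions $w,G$ of $(t,x)$ we associate
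\[\psi(u,x)=rw(u+r,x),\qquad f(u,x)=rG(u+r,x).\]
Spatial derivatives of $\psi$ are always taken at fixed $u$. The equation $Lw=G$ becomes
\begin{equation}\label{null}
2\partial_uD\psi+H\psi=f,\qquad D=\partial_r+\frac a2,\qquad H=-\partial_r^2-r^{-2}\Delta_{\Sp}.
\end{equation}
We use the measure $dm=dr\,d\omega=r^{-2}dx$.

\section{Weighted energy and integrated local energy bounds}

In this section we fix
\[0\le\mu<1,\qquad \tfrac32\le\gamma<\kappa<2+\mu,\qquad \eta=\frac{\kappa-\gamma}{15},\qquad\beta=\gamma+2\eta.\]
We assume \eqref{slow} for this $\eta$ and, for some $R_*\ge1$,
\begin{equation}\label{lower}
a\ge\mu/r\quad\text{for }r\ge R_*.
\end{equation}
Constants depend only on these parameters, on $K_\eta$, and on an upper bound for $a(0)$. Define
\[\E(u)=\int\jr^\gamma|D\psi|^2\,dm,\qquad\B(u)=\int\jr^{\gamma-1}\bigl(|\nabla\psi|^2+r^{-2}|\psi|^2\bigr)\,dm,\]
\[\|w\|_X^2=\|\E\|_{L^\infty_u}+\|\B\|_{L^1_u},\qquad\|G\|_N=\int\|\jr^{\kappa/2}G(u+r,x)\|_{L^2_x}\,du.\]

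\begin{theorem}\label{thmlin}
If $G\in L^2(\R^{1+3})$ is real and compactly supported, then the forward solution of $Lw=G$ satisfies $\|w\|_X\lesssim\|G\|_N$.
\end{theorem}

The following identity is used twice. Let $\psi=rv$ with $v\in C^1\cap H^2_{loc}$, and let $h(r)$ and $g(x)$ be real and locally Lipschitz. Integration by parts gives
\begin{multline}\label{ibp}
2\Re\int_{r\le r_1}H\psi\,\Bigl(h\partial_r\bar\psi+\frac g2\bar\psi\Bigr)dm\\
=\int_{r\le r_1}\Bigl[(h'+g)|\partial_r\psi|^2+\Bigl(\frac{2h}r-h'+g\Bigr)|\ang\psi|^2+\Re\,\bar\psi\,\nabla g\cdot\nabla\psi\Bigr]dm\\
+4\pi h(0)|v(0)|^2+\int_{\Sp}\Bigl[h\bigl(|\ang\psi|^2-|\partial_r\psi|^2\bigr)-g\Re\,\bar\psi\,\partial_r\psi\Bigr]_{r=r_1}d\omega.
\end{multline}
The same identity holds for $\psi=re^{i\lambda r}v$.

We first prove two stationary estimates. Call $v\in C^1(\R^3)$ \emph{regular} if $e^{cr}\nabla^jv\in L^2$ for $j\le2$ and some $c>0$.

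\begin{lemma}\label{lemH}
There is $C_0\ge1$ with the following property. Let $R\ge R_*$, $\lambda R^{1-2\eta}\ge C_0$, and $\rho=1+r/R$. Then every regular solution of $(-\Delta-\lambda^2+i\lambda a)v=G$ satisfies
\[\lambda^2\int\rho^{\kappa-2}(Ra+\rho^{-1})|v|^2\,dx+\int_{R\le r\le2R}|\nabla v|^2\,dx\lesssim R^2\int\rho^\kappa|G|^2\,dx.\]
\end{lemma}

\begin{proof}
Let $\psi=re^{i\lambda r}v$ and $f=re^{i\lambda r}G$, so that
\begin{equation}\label{helm}
2i\lambda D\psi+H\psi=f.
\end{equation}
All integrals in this proof are with respect to $dm$, and the implicit constants are independent of $C_0$. Put
\[\zeta=\min(1,r/R),\qquad h=r\rho^{\kappa-2},\qquad k=\zeta h,\qquad k_1=\zeta^2\rho^{\kappa-2},\]
\[S=R^2\int\rho^\kappa|f|^2,\qquad P=\lambda^2\int\rho^{\kappa-2}(Ra+\rho^{-1})|\psi|^2,\qquad B=\int(\rho^{\kappa-2}+ka)|\nabla\psi|^2.\]
As $\lambda R\ge1$, it suffices to show that $P+B\lesssim S$.

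For a weight $\chi\ge0$, multiplying \eqref{helm} by $\chi\bar\psi$ and taking imaginary parts gives
\begin{equation}\label{flux}
\lambda\int(a\chi-\partial_r\chi)|\psi|^2\le\int\chi|f||\psi|+\int|\nabla\chi||\psi||\nabla\psi|.
\end{equation}
The choice $\chi=1$ and the inequality $-\kappa\le\kappa-3$ yield
\begin{equation}\label{diss}
\lambda^2R\int a|\psi|^2\le(SP)^{1/2}.
\end{equation}
Next take $\chi=\rho^{\kappa-2}+4\rho^{-1}$. Then
\[R(a\chi-\chi')\ge\rho^{\kappa-2}\bigl(Ra-(\kappa-2)\rho^{-1}\bigr)+4\rho^{-2}\gtrsim\rho^{\kappa-2}(Ra+\rho^{-1}).\]
For $r\le R$ this uses $4\rho^{-2}\ge\rho^{\kappa-3}$ and $\kappa<3$. For $r\ge R$ it uses $Ra\ge\mu\rho^{-1}$ and $\kappa-2<\mu$. Thus \eqref{flux} gives $P\lesssim P^{1/2}(S+B)^{1/2}$, that is,
\begin{equation}\label{P}
P\lesssim S+B.
\end{equation}
By the Schwarz and Hardy inequalities, $\int_{r\le R}r^{-1}|\psi|^2\lesssim\lambda^{-1}(PB)^{1/2}$. Consequently
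\begin{equation}\label{bpsi}
\int\rho^{\kappa-2}b|\psi|^2\lesssim\lambda^{-1}(S+B).
\end{equation}
Since $kb\le ka+\rho^{\kappa-2}$ and $kr^{-2}\jr^{2\eta}\lesssim R^{2\eta-1}\rho^{\kappa-2}$, the Schwarz inequality and \eqref{bpsi} show that
\begin{equation}\label{E}
E:=\int kr^{-1}\jr^\eta b|\psi||\nabla\psi|\lesssim C_0^{-1/2}(S+B).
\end{equation}

To bound $Q=\int k_1a^2|\psi|^2$, take $\chi=k_1a$ in \eqref{flux}. By \eqref{b}, $|\nabla\chi|\lesssim k_1r^{-1}\jr^\eta b$. Moreover $k_1\le k/R$ and $k_1r^{-1}\jr^\eta\lesssim R^{\eta-1}\rho^{\kappa-2}$. Hence
\[Q\lesssim R^{\eta-1}\int\rho^{\kappa-2}b|\psi|^2+\frac{(QS)^{1/2}+E}{\lambda R},\]
and therefore $Q\lesssim S+B$.

Finally, multiply \eqref{helm} by $h\partial_r\bar\psi+\frac12ka\bar\psi$ and take real parts. The first term contributes $\lambda(h-k)a\operatorname{Im}(\bar\psi\partial_r\psi)$. To the second we apply \eqref{ibp} with $g=ka$ and $r_1\to\infty$. Both $h'$ and $2h/r-h'$ are at least $(1-|\kappa-2|)\rho^{\kappa-2}$, so
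\[B\lesssim\lambda\int(h-k)a|\psi||\nabla\psi|+E+\int|f|\bigl(h|\nabla\psi|+ka|\psi|\bigr).\]
We have $(h-k)^2/k\lesssim R$, since $h=k$ for $r\ge R$. With \eqref{diss} and \eqref{E} we obtain
\[B\lesssim B^{1/2}(SP)^{1/4}+C_0^{-1/2}(S+B)+S^{1/2}(B+Q)^{1/2}.\]
As $P+Q\lesssim S+B$, Young's inequality gives $B\lesssim S$ once $C_0$ is large. Then \eqref{P} completes the proof.
\end{proof}

At distances smaller than a wavelength we use an elliptic estimate instead.

\begin{lemma}\label{lemE}
Let $1<s<3$ and $\lambda>0$. Every regular solution of $(-\Delta+\lambda^2+i\lambda a)v=G$ satisfies
\[\int r^{s-2}\bigl(r^{-2}+\lambda^4r^2+\lambda b\bigr)|v|^2\,dx\lesssim\int r^s|G|^2\,dx.\]
\end{lemma}

\begin{proof}
For $\alpha>-1$, the real and imaginary parts of the pairing with $r^\alpha\bar v$ give
\begin{align*}
\int r^\alpha\bigl(|\nabla v|^2+\lambda^2|v|^2\bigr)&\le\frac{\alpha(\alpha+1)}2\int r^{\alpha-2}|v|^2+\int r^\alpha|G||v|,\\
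\lambda\int r^\alpha a|v|^2&\le|\alpha|\int r^{\alpha-1}|v||\nabla v|+\int r^\alpha|G||v|.
\end{align*}
Hardy's inequality states that $\int r^\alpha|\nabla v|^2\ge\frac14(\alpha+1)^2\int r^{\alpha-2}|v|^2$, and its constant exceeds $\frac12\alpha(\alpha+1)$ when $|\alpha|<1$. Taking $\alpha=s-2$, we therefore bound $\int r^{s-2}[|\nabla v|^2+(r^{-2}+\lambda^2+\lambda a)|v|^2]$. The first inequality with $\alpha=s$, multiplied by $\lambda^2$, then bounds $\lambda^4\int r^s|v|^2$. It remains to note that $\lambda/r\le r^{-2}+\lambda^2$.
\end{proof}

Together these lemmas give an integrated local energy bound.

\begin{proposition}\label{propLE}
If $G\in C_c^\infty(\R^{1+3})$ is real, then the forward solution of $Lw=G$ satisfies
\[\iint\jr^{\beta-2}b\,w^2\,dx\,dt\lesssim\|G\|_N^2.\]
\end{proposition}

\begin{proof}
The coefficients $\min(a,j)+1/j$ satisfy our assumptions uniformly in $j\ge1$. By the energy inequality, the corresponding solutions converge to $w$ in $L^2_{loc}$. By Fatou's lemma, we may thus assume that $0<\inf a\le\sup a<\infty$.

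Then $w\in L^2(\R^{1+3})$. Indeed, as in \cite{Mo}, consider $\int_{-\infty}^tw\,dt'-(-\Delta)^{-1}\int G\,dt'$. For large $t$ this is a finite energy solution of the homogeneous equation, and its energy identity bounds $\iint aw^2$.

For $\lambda>0$, the operators $-\Delta\pm\lambda^2+i\lambda a:H^2\to L^2$ are invertible, as their imaginary parts are at least $\lambda\inf a$. They remain so after conjugation by $\exp(c\sqrt{1+r^2})$ with $c$ small \cite{CT}. With local elliptic regularity, this shows that the functions $v,v_0,v_1$ below are regular.

Normalize $\|G\|_N=1$, and take the Fourier transform in $t$. By Minkowski's inequality, $\|\jr^{\kappa/2}\hat G(\lambda)\|_{L^2}\le1$ for all $\lambda$. The function $v=\hat w(\lambda)$ solves $(-\Delta-\lambda^2+i\lambda a)v=\hat G(\lambda)$. Since $w$ is real, Plancherel's theorem reduces matters to
\begin{equation}\label{res}
\int\jr^{\beta-2}b|v|^2\,dx\lesssim
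\begin{cases}\lambda^{-2},&\lambda\ge1,\\ \lambda^{-1}\log^{-2}(e/\lambda),&0<\lambda<1.\end{cases}
\end{equation}
Let $R=\max\{R_*,(C_0/\min(\lambda,1))^{1/(1-2\eta)}\}$. For $\lambda\ge1$ this is a constant, and \eqref{res} follows from Lemma \ref{lemH}.

Now let $\lambda<1$, so that $1\le\lambda R\lesssim R^{2\eta}$. Write $v=v_0+v_1$, where
\[(-\Delta+\lambda^2+i\lambda a)v_0=\hat G(\lambda),\qquad(-\Delta-\lambda^2+i\lambda a)v_1=2\lambda^2v_0.\]
Lemma \ref{lemE} gives
\begin{equation}\label{v0}
\int r^{\kappa-2}(r^{-2}+\lambda^4r^2+\lambda b)|v_0|^2\,dx\lesssim1.
\end{equation}
Since $b\lesssim1$ for $r\le1$, the weight in Lemma \ref{lemE} dominates $\lambda\jr^{s-2}b$. Where $\jr^2b\le\lambda^{-1/2}$, we have $\jr^{\beta-2}b\le\lambda^{-1/2}r^{\kappa-4}$. Elsewhere \eqref{b} forces $\jr^\eta\gtrsim\log(e/\lambda)$, and so $\jr^{\beta-\kappa}\lesssim\log^{-2}(e/\lambda)$. Thus \eqref{v0} implies \eqref{res} for $v_0$.

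For $v_1$, we use $\rho^\kappa\lesssim R^{-\kappa}(R^4r^{\kappa-4}+r^\kappa)$ and \eqref{v0} to get
\[S:=R^2\int\rho^\kappa|2\lambda^2v_0|^2\,dx\lesssim R^{2-\kappa+8\eta}.\]
Lemma \ref{lemH} yields $\lambda\int_{r\ge R}\jr^{\beta-2}b|v_1|^2\,dx\lesssim\lambda^{-1}R^{\beta-3}S\le R^{\beta-2}S$. Let $\chi$ be a smooth cutoff at scale $R$ that equals $1$ for $r\le R$ and $0$ for $r\ge2R$. Then
\[G_1:=(-\Delta+\lambda^2+i\lambda a)(\chi v_1)=2\lambda^2\chi(v_0+v_1)-2\nabla\chi\cdot\nabla v_1-v_1\Delta\chi,\]
and $\|G_1\|_{L^2}^2\lesssim\lambda^2S$ by Lemma \ref{lemH}. We apply Lemma \ref{lemE} to $\chi v_1$ with $s=\beta$ and add the exterior bound:
\[\lambda\int\jr^{\beta-2}b|v_1|^2\,dx\lesssim R^\beta\lambda^2S\lesssim R^{\beta-\kappa+12\eta}=R^{-\eta}\le\lambda^\eta.\]
This proves \eqref{res}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmlin}]
By approximation, the energy inequality, and Fatou's lemma, we may take $G\in C_c^\infty$. Since $a$ is locally Lipschitz, all time derivatives of $w$ then lie in $C_tH^3$.

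Let $h=(r+R_*)^\gamma$. We have
\[h'+ha\gtrsim hb,\qquad\frac{2h}r-h'+ha=h\Bigl(\frac2r-\frac\gamma{r+R_*}+a\Bigr)\gtrsim hb.\]
For $r\le R_*$, the second bound holds because $2/r\ge4/(r+R_*)$. For $r\ge R_*$, it follows from \eqref{lower} and $\gamma<2+\mu$.

Multiply \eqref{null} by $hD\psi$, integrate over $r\le T-u$, and use \eqref{ibp} with $g=ha$. Set $\E_T(u)=\int_{r\le T-u}h|D\psi|^2\,dm$. The terms at $r=T-u$, including the one from differentiating the limit in $\E_T$, add up to
\[h|D\psi|^2+\frac h2\bigl(|\ang\psi|^2-|\partial_r\psi|^2-a\psi\partial_r\psi\bigr)=\frac h2\Bigl(|D\psi|^2+|\ang\psi|^2+\frac{a^2}4\psi^2\Bigr)\ge0.\]
Since $|\nabla(ha)|\lesssim h\jr^{\eta-1}b$, Young's inequality gives
\[\frac d{du}\E_T+c\int_{r\le T-u}hb|\nabla\psi|^2\,dm\le\|h^{1/2}f\|_{L^2(dm)}\,\E_T^{1/2}+C\int\jr^{\beta-2}b\,\psi^2\,dm.\]
We integrate in $u$, apply Proposition \ref{propLE}, and let $T\to\infty$. This bounds $\E$ and the gradient term in $\B$. The remaining term in $\B$ is controlled by Hardy's inequality for $r\le1$ and by Proposition \ref{propLE} for $r\ge1$.
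\end{proof}

\section{Decay estimates}

We continue to assume \eqref{lower}, and we now require
\begin{equation}\label{par}
2<q<3,\qquad\tfrac53+\mu<\gamma<\kappa<2+\mu,\qquad\kappa=q\gamma+q-5,\qquad\kappa+3<q(2+\mu).
\end{equation}
The next inequality concerns a single cone $\{u=\text{const}\}$. Its square root is linear in $\B$, which allows it to be integrated in $u$.

\begin{theorem}\label{thmsob}
If $\psi=rw$ is a function of $x$ for which $\E$ and $\B$ are finite, then
\[\int_{r\ge1}r^\kappa|w|^{2q}\,dx\lesssim\E^{q-2}\B^2.\]
\end{theorem}

\begin{proof}
We use $\E$ and $\B$ only as upper bounds, so we may take them positive. Set
\[\nu=\frac{\gamma-1-\mu}2\in\Bigl(\frac13,\frac12\Bigr),\qquad\phi=\max(1,r/R_*)^{\mu/2}|\psi|,\qquad g=\max(1,r/R_*)^{\mu/2}|D\psi|.\]
By \eqref{lower} and $a\ge0$, we have the one-sided bound $\partial_r\phi\le g$. Also,
\[\int r^{1+2\nu}g^2\,dm\lesssim\E,\qquad\int r^{2\nu}\bigl(|\nabla\phi|^2+r^{-2}\phi^2\bigr)\,dm\lesssim\B.\]
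Let $U=\E/\B$, $R_j=2^jU$, and $I_j=[R_j,2R_j]$ for $j\in\mathbb Z$. With all norms taken on $\Sp$, we claim that
\begin{equation}\label{L6}
\Bigl(R_j^{-1}\int_{I_j}\|\phi(r)\|_{L^6}^6\,dr\Bigr)^{1/6}\lesssim\min(R_j,U)^{\frac12-\nu}\B^{1/2}.
\end{equation}
For $j\le0$, this is the rescaled embedding $H^1\subset L^6$ on an annulus.

For $j\ge0$, choose $r_j\in I_j$ with $\|\phi(r_j)\|_{H^1}^2\lesssim R_j^{1-2\nu}\B$. For $j\ge1$, let $\phi_j(r)=(\phi(r)-\phi(r_{j-1}))_+$ on $[r_{j-1},2R_j]$, and put
\[S_j=\sup_r\|\phi_j(r)\|_{L^4}^4,\qquad Q_j=\int\|\phi_j(r)\|_{L^6}^6\,dr<\infty.\]
Since $\phi_j(r_{j-1})=0$ and $\partial_r\phi_j^4\le4\phi_j^3g$, we have $S_j\lesssim Q_j^{1/2}R_j^{-\frac12-\nu}\E^{1/2}$. The Gagliardo--Nirenberg inequality $\|\cdot\|_{L^6}^6\lesssim\|\cdot\|_{L^4}^4\|\cdot\|_{H^1}^2$ on $\Sp$ gives $Q_j\lesssim S_jR_j^{2-2\nu}\B$. Hence $S_j\lesssim R_j^{1-4\nu}\E\B$, and the same inequality yields
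\[R_j^{-1}Q_j+\|\phi_j(r_j)\|_{L^6}^6\lesssim R_j^{2-6\nu}\E\B^2=2^{(2-6\nu)j}U^{3-6\nu}\B^3.\]
On $I_j$ we have $\phi\le\phi(r_0)+\sum_{i=1}^{j-1}\phi_i(r_i)+\phi_j$. As $\nu>1/3$, the resulting series converges, and \eqref{L6} follows.

Since $2q\le6$ and $1-2\nu=2+\mu-\gamma$, H\"older's inequality and \eqref{L6} give
\[\int_{r\ge1}r^\kappa|w|^{2q}\,dx\lesssim\int r^{\kappa+2-q(2+\mu)}\phi^{2q}\,dm\lesssim\B^q\sum_jR_j^{\kappa+3-q(2+\mu)}\min(R_j,U)^{q(2+\mu-\gamma)}.\]
By \eqref{par}, the summand equals $R_j^{q-2}$ for $j\le0$ and decreases geometrically for $j\ge0$. The right side is thus $O(U^{q-2}\B^q)=O(\E^{q-2}\B^2)$.
\end{proof}

In the coordinates $(u,x)$, define
\[\|w\|_Y=\|r^{\kappa/2q}w\|_{L^q_uL^{2q}_x(r\ge1)}+\|w\|_{L^2_uL^6_x}.\]
Sobolev's inequality gives $\|w(u+r,x)\|_{L^6_x}^2\lesssim\B(u)$. Combining this with Theorem \ref{thmsob}, we obtain
\begin{equation}\label{YX}
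\|w\|_Y\lesssim\|w\|_X.
\end{equation}

\section{Proof of Theorem \ref{thm1}}

If $\mu>0$, we decrease it slightly. We may then assume that $\mu<1$, that \eqref{lower} holds, and that $p>p_*:=p_c(3+\mu)\in(2,3)$. The equation for $p_*$ shows that
\[\frac{5-p_*}{p_*-1}=1+\mu+\frac2{p_*}\in\Bigl(\frac53+\mu,\,2+\mu\Bigr),\qquad\frac{5-q}{q-1}+3<q(2+\mu)\ \text{ for }q>p_*.\]
Choose $q\le p$ slightly larger than $p_*$, and then $\gamma$ slightly larger than $\frac{5-q}{q-1}$. Then $\kappa=q\gamma+q-5$ is slightly larger than $\gamma$, and \eqref{par} holds. This fixes $\eta(p,\mu)$.

Let $F$ be the product of $F_p$ with a smooth cutoff that equals $1$ near $0$ and is supported where \eqref{Fp} holds. As $F$ is globally Lipschitz, \eqref{main} with $F$ in place of $F_p$ has a global solution $w$. On $[t_0,t_0+1]$, the norm of $(w,\partial_tw,\partial_t^2w)$ in $H^2\times H^1\times L^2$ is $O(\varepsilon)$. It suffices to prove that $\|w\|_{L^\infty_{t,x}}\lesssim\varepsilon$, since then $F(w)=F_p(w)$ for small $\varepsilon$.

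\subsection{Multilinear estimate}
Since $2<q\le p$, both $|F'(v)|$ and $|F(v)/v|$ are $O(\min(|v|,|v|^{q-1}))$. We use the first bound for $r\le1$ and the second for $r\ge1$. H\"older's inequality gives
\begin{equation}\label{multi}
\bigl\|\min(|v|,|v|^{q-1})\,\tilde v\bigr\|_N\lesssim\bigl(\|v\|_Y+\|v\|_Y^{q-1}\bigr)\|\tilde v\|_Y.
\end{equation}

\subsection{Boundedness}
Let $\chi(t)$ be smooth, equal to $0$ for $t\le t_0+\frac12$ and to $1$ for $t\ge t_0+1$. Then $v=\chi w$ is the forward solution of
\[Lv=F(v)+G_0,\qquad G_0=\chi F(w)-F(\chi w)+[L,\chi]w.\]
Here $G_0$ is supported in a fixed compact set, and $\|G_0\|_{L^2}+\|\partial_tG_0\|_{L^2}\lesssim\varepsilon$.

The function $y(T)=\|1_{t\le T}v\|_Y$ is finite and continuous, and $y(t_0)=0$. Truncating the forcing to $t\le T$ does not change $v$ for $t\le T$. Thus Theorem \ref{thmlin}, \eqref{YX}, and \eqref{multi} give
\[y(T)\lesssim\varepsilon+y(T)^2+y(T)^q.\]
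For small $\varepsilon$, continuity implies $y(T)\lesssim\varepsilon$ for all $T$.

Since $a$ is independent of $t$, we also have $L\partial_tv=F'(v)\partial_tv+\partial_tG_0$. The quantity $y_1(T)=\|1_{t\le T}\partial_tv\|_Y$ is finite by Theorem \ref{thmlin} and \eqref{YX}, and \eqref{multi} gives $y_1\lesssim\varepsilon+\varepsilon y_1$. So $y_1\lesssim\varepsilon$. Applying Theorem \ref{thmlin} once more and letting $T\to\infty$, we conclude that
\begin{equation}\label{Xbound}
\|v\|_X+\|\partial_tv\|_X\lesssim\varepsilon.
\end{equation}

\subsection{Removing the cutoff}
Let $V(u,x)=v(u+r,x)$. By \eqref{YX} and \eqref{Xbound}, $V$ and $\partial_uV$ are $O(\varepsilon)$ in $L^2_uL^6_x$. Hence $V$ is $O(\varepsilon)$ in $L^\infty_uL^6_x$. In the same way, $G_0$ is $O(\varepsilon)$ in $L^\infty_uL^2_x$. For almost every $u$, equation \eqref{null} reads
\[-\Delta V=F(V)+G_0-2r^{-1}D(r\partial_uV).\]
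This holds across the origin because $V(u)\in H^1_{loc}$. The last term is $O(\varepsilon)$ in $L^\infty_uL^2_x$ by \eqref{Xbound}, and $|F(V)|\lesssim|V|$. Interior elliptic regularity on unit balls now gives $\|V\|_{L^\infty}\lesssim\varepsilon$, which completes the proof. \qed

\section{Proof of Theorem \ref{thm2}}

Suppose that $w$ is a global solution with $F_p=|w|^p$ and nonnegative, nontrivial data. Constants may now depend on $a$, $\varepsilon$, and the data. Space-time integrals are over $\{t\ge t_0,\ r\le t\}$.

\subsection{Test functions}\label{sectest}
In this subsection, we use only that $a\ge0$ is locally Lipschitz and that
\begin{equation}\label{subexp}
a\le\exp(C_\eta\jr^\eta)\quad\text{for every }\eta>0.
\end{equation}
If $\Phi\in C^2$ vanishes for large $t$, then
\begin{equation}\label{weak}
\varepsilon\int\bigl[(w_{(1)}+aw_{(0)})\Phi-w_{(0)}\partial_t\Phi\bigr]_{t=t_0}dx+\iint|w|^p\Phi=\iint wL^*\Phi.
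\end{equation}
Fix a smooth $0\le\chi_0\le1$ that equals $1$ on $(-\infty,\frac12]$ and $0$ on $[1,\infty)$. For $T>2t_0$, set $\chi=\chi_0(t/T)^{2p'}$, so that $T|\chi'|+T^2|\chi''|\lesssim\chi^{1/p}$. The choice $\Phi=\chi$ gives
\begin{equation}\label{crude}
\iint\chi|w|^p\lesssim T^{-1}\|T^{-1}+a\|_{L^{p'}(r\le t\le T)}\Bigl(\iint_{t\ge T/2}\chi|w|^p\Bigr)^{1/p}.
\end{equation}
In particular, $\|w\|_{L^p(t\le T)}\le\exp(C_\eta T^\eta)$ for every $\eta>0$.

For $1/T\le\lambda\le1$ and $\xi\in\Sp$, let $\Theta$ solve
\[\Delta\Theta+2\lambda\xi\cdot\nabla\Theta=\lambda a\Theta\ \text{ in }\{r<T\},\qquad\Theta=1\ \text{ on }\{r=T\}.\]
Then $\Psi=e^{-\lambda(t-x\cdot\xi)}\Theta$ satisfies $L^*\Psi=0$. By the Feynman--Kac formula,
\begin{equation}\label{FK}
\Theta(x)=\mathbb E\exp\Bigl(-\frac12\int_0^\tau a(X_s)\,ds\Bigr)\in(0,1],\qquad X_s=x+s\xi+\lambda^{-1/2}W_s,
\end{equation}
where $W$ is standard Brownian motion and $\tau$ is the exit time of $X$ from the ball. By scaling and the law of the iterated logarithm, there is an absolute constant $c_0$ such that, with probability at least $1/2$,
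\begin{equation}\label{tube}
|X_s-x-s\xi|\le c_0\lambda^{-1}(1+\lambda s)^{2/3}\quad\text{for all }s\ge0.
\end{equation}
We call such paths \emph{good}. To bound $\Theta$ from below, it suffices to bound $\int_0^\tau a(X_s)\,ds$ along good paths.

Define
\[J(\lambda,\xi,T)=\varepsilon\int(w_{(1)}+\lambda w_{(0)})\Psi(t_0,x)\,dx+\iint_{t\le T/2}|w|^p\Psi.\]
We take $\Phi=\chi\Psi$ in \eqref{weak} and note that $L^*\Phi=(\chi''-(2\lambda+a)\chi')\Psi$. This gives the first bound below, and with Young's inequality the second:
\begin{align}
J&\lesssim T^{-1}\iint_{T/2\le t\le T}(\lambda+a)|w|e^{-\lambda(t-x\cdot\xi)},\label{J1}\\
J&\lesssim T^{-p'}\iint_{T/2\le t\le T}(\lambda+a)^{p'}e^{-\lambda(t-x\cdot\xi)}.\label{J2}
\end{align}
These two constants depend only on $p$.

For $0<\theta\le1/4$, let
\[\Omega(T,\theta)=\{T/2\le t\le T,\ r\le t,\ t-x\cdot\omega_0\le\theta^2T\}.\]
When $r\le t$ and $\xi,\xi'\in\Sp$, we have
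\begin{equation}\label{geom}
|x-t\xi|^2\le2t(t-x\cdot\xi),\qquad t-x\cdot\xi\le2(t-x\cdot\xi')+r|\xi-\xi'|^2.
\end{equation}

\begin{lemma}\label{lemM}
Fix $\sigma>0$, let $T$ be large, and write $\Omega=\Omega(T,\theta)$. There is a function $M\ge0$ with
\[\int_0^\infty M^p\,du\lesssim\theta^{-2}T^{p-3}\iint_\Omega|w|^p\]
such that, whenever $\lambda\le1$, $\lambda\theta^2T\ge T^\sigma$, and $a\lesssim\lambda$ on $\Omega$,
\[\inf_{|\xi-\omega_0|\le\theta/2}J(\lambda,\xi,T)\lesssim\int_0^\infty e^{-\lambda u}M(u)\,du+e^{-T^\sigma/5}.\]
\end{lemma}

\begin{proof}
Set $M(u)=(\theta T)^{-2}\int(1_\Omega|w|)(u+r,x)\,dx$. By \eqref{geom}, the spatial projection of $\Omega$ has volume $O(\theta^2T^3)$, so the first claim is H\"older's inequality.

Off $\Omega$, \eqref{geom} gives $t-x\cdot\xi\ge\theta^2T/4$. By \eqref{subexp} and \eqref{crude}, this part of \eqref{J1} is $O(e^{-T^\sigma/5})$. On $\Omega$ we have $r\approx T$, and the average of $e^{-\lambda(t-x\cdot\xi)}$ over the cap $|\xi-\omega_0|\le\theta/2$ is $O(\theta^{-2}(\lambda T)^{-1}e^{-\lambda(t-r)})$. Averaging the right side of \eqref{J1} gives the second claim.
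\end{proof}

\subsection{Subcritical powers}
Assume \eqref{ray}, and fix a small $\sigma>0$. The function $\int_0^Ra(\ell\omega_0)\,d\ell-(\mu+\sigma)\log R$ is unbounded below. So there are arbitrarily large $R=20T$ at which it attains its minimum over $[1,R]$. For these $T$,
\begin{equation}\label{depth}
\int_s^{20T}a(\ell\omega_0)\,d\ell\le(\mu+\sigma)\log(20T/s),\qquad1\le s\le20T.
\end{equation}
By \eqref{b} with $\eta=\sigma/10$, for large $\ell$ and $|y-\ell\omega_0|\le\ell^{1-\sigma/4}$ we have
\begin{equation}\label{comp}
b(y)\approx b(\ell\omega_0),\qquad a(y)\le(1+\sigma)a(\ell\omega_0)+2\sigma/\ell.
\end{equation}
If moreover $T/2\le\ell\le2T$, then \eqref{depth} and \eqref{comp} imply $a(y)\lesssim T^{-1+\sigma/4}$. Let $\theta=T^{-\sigma}$ and $\Omega=\Omega(T,\theta)$.

First take $\lambda=1$, $|\xi-\omega_0|\le\theta/2$, and $|x|\le t_0$. Good paths exit before time $2T$, and after a bounded time they stay within $s^{1-\sigma/4}$ of $s\omega_0$. Hence $\Theta(x)\gtrsim T^{-\mu/2-C\sigma}$, where $C$ is independent of $\sigma$. The same lower bound holds for $J$, and Lemma \ref{lemM} with H\"older's inequality gives
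\[\iint_\Omega|w|^p\gtrsim T^{3-p-p\mu/2-C\sigma}.\]

Next consider $J(\lambda,\omega_0,2T)$ with $\lambda=T^{2\sigma-1}$. If $(t,x)\in\Omega$, then $\lambda(t-x\cdot\omega_0)\le1$. Good paths from $x$ exit before time $3T$ and stay within $CT^{1-2\sigma/3}$ of $(t+s)\omega_0$. Thus $\Psi\gtrsim1$ on $\Omega$ by \eqref{depth} and \eqref{comp}. In \eqref{J2}, the region $t-x\cdot\omega_0\ge T^{1-\sigma}$ contributes $O(e^{-T^\sigma/2})$. Elsewhere $|x-t\omega_0|\le2T^{1-\sigma/2}$, so that $a\lesssim\lambda$. Therefore
\[\iint_\Omega|w|^p\lesssim T^{4-2p'+2p'\sigma}.\]
The inequality $3-p-p\mu/2>4-2p'$ is equivalent to $p<p_c(3+\mu)$. For such $p$ and small $\sigma$, the two bounds are contradictory.

\subsection{The critical power}\label{seccrit}
Here we use only \eqref{subexp} and \eqref{horn}. Fix $1<k<p$ and $\sigma>0$ with $k(1-2\sigma)>1$. Let
\[\theta_T=(\log T)^{-1/2},\qquad\Omega_T=\Omega(T,\theta_T),\qquad Z(T)=\theta_T^{-2}T^{p-3+p\mu/2}\iint_{\Omega_T}|w|^p.\]
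For large $T$, we have $a\lesssim1/T$ on $\Omega_T$. The function in Lemma \ref{lemM} satisfies $\|T^{\mu/2}M\|_{L^p}^p\lesssim Z(T)$.

Let $|\xi-\omega_0|\le\theta_T/2$. Suppose that $|y-\ell\xi|\lesssim V^{1/3}\ell^{2/3}$, where $V\ge1$ and $V/\ell$ is small. Then \eqref{horn} gives
\begin{equation}\label{apath}
\ell\,a(y)\le\mu+\frac C{\log T}+C(V/\ell)^{1/3}+C\ell^{-\delta}.
\end{equation}
The last three terms have bounded integrals against $d\ell/\ell$ over $V\le\ell\le2T$.

For $\lambda=1$ and $|x|\le t_0$, good paths satisfy \eqref{apath} with $V=1$ and $\ell=s$ after a bounded time. So $J(1,\xi,T)\gtrsim T^{-\mu/2}$, and Lemma \ref{lemM} shows that
\begin{equation}\label{Zlow}
Z(T)\gtrsim1\quad\text{for }T\ge T_0,
\end{equation}
where $T_0$ is large. This holds for every $p>1$.

Now let $p=p_c(3+\mu)$, which means that $2-p-(p-1)\mu/2=-1/p$. Take $T_0\le U\le T^{1-2\sigma}$, $V=U/\log U$, and $\lambda=1/V$. If $(t,x)\in\Omega_U$, then \eqref{geom} gives $t-x\cdot\xi\le3V$ and $|x-t\xi|\lesssim(UV)^{1/2}$. Good paths from $x$ thus satisfy \eqref{apath} with $\ell=t+s$, and they exit before $\ell=2T$. It follows that $\Psi\gtrsim(U/T)^{\mu/2}$ on $\Omega_U$, and so
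\begin{equation}\label{Jlow}
T^{\mu/2}J(1/V,\xi,T)\gtrsim U^{\mu/2}\iint_{\Omega_U}|w|^p=VU^{-1/p}Z(U).
\end{equation}
By \eqref{Zlow}, the exponentially small term in Lemma \ref{lemM} can be absorbed, and we obtain
\[U^{-1/p}Z(U)\lesssim\int_0^\infty e^{-s}\,T^{\mu/2}M(sV)\,ds.\]
We take the $L^p(dV)$ norm, using Minkowski's inequality and $dV\approx dU/\log U$. For large $T$, this gives
\[\int_{T_0}^{T^{1-2\sigma}}Z(U)^p\frac{dU}{U\log U}\lesssim Z(T).\]

By \eqref{Zlow}, it follows that $z(\tau)=\inf_{T\ge e^\tau}Z(T)$ tends to infinity. Restricting the integral to $\tau\le\log U\le k(1-2\sigma)\tau$ shows that $z(k\tau)\ge cz(\tau)^p$. For a fixed large $\tau$, iteration gives $\log z(k^j\tau)\ge p^j$. Since $k<p$, the ratio $\log Z(U)/\log U$ is unbounded.

On the other hand, \eqref{J2} gives $J(1/V,\omega_0,T)\lesssim T^4$, because the region off $\Omega_T$ is again negligible. With $T=U^k$, \eqref{Jlow} then bounds $Z(U)$ by a power of $U$. This contradiction proves Theorem \ref{thm2}. \qed

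\begin{proof}[Proof of Corollary \ref{cor}]
Existence follows from Theorem \ref{thm1}. For blow up, apply Theorem \ref{thm2}. In the first part, take $\mu=0$ and $\omega_0$ in the cone. In the second, take $\mu=A(\omega_0)=\min A$.

It remains to treat $p\le2$ in the second part (compare \cite{Li}). There $a\lesssim\jr^{-1}$ and $p'\ge2$, so the coefficient on the right of \eqref{crude} is bounded. Hence $w\in L^p_{t,x}$. The last factor in \eqref{crude} then tends to zero as $T\to\infty$, which forces $w=0$.
\end{proof}

\section{Proof of Theorem \ref{thm3}}

\subsection{The damping}
Write $x=(x',x_3)$. For large $\Lambda$, let $z=r-x_3-\Lambda$. The set $\{z=0\}$ is a paraboloid with focus at the origin. Fix an even $0\le\alpha\in C_c^\infty((-1,1))$ with integral $1$. Fix also $0\le\zeta\in C_c^\infty(\{|x'|<3/4\})$ with $\zeta=1$ for $|x'|\le2/3$. Define
\[a^\Lambda=|\nabla z|^2\,\Lambda\alpha(\Lambda z)\,\zeta(x'/\Lambda).\]
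This is smooth and supported in $\{x_3<0,\ \Lambda/3\le r\le\Lambda\}$. It satisfies $a^\Lambda\lesssim\Lambda$, $|\nabla a^\Lambda|\lesssim\Lambda^2$, and $\int a^\Lambda dx_3\lesssim1$. With $R_1$ large, set
\[R_{j+1}=e^{R_j},\qquad\Lambda_j=R_j^{\eta/4},\qquad U_j=R_j/\Lambda_j,\qquad a(x)=\sum_jU_j^{-1}a^{\Lambda_j}(x/U_j).\]
The $j$th term is supported where $r\approx R_j$, has size $O(\Lambda_j^2/R_j)$, and has gradient $O(\Lambda_j^4/R_j^2)$. So $a$ obeys the stated bounds.

Suppose that $w$ is a global solution with nonnegative, nontrivial data and $p$ as in the theorem. In particular, $p<5/2$. Since $a$ is bounded and vanishes for $x_3\ge0$, \eqref{Zlow} applies with $\mu=0$ and $\omega_0=e_3$.

Fix a large $j$, drop it from the notation, and replace $w$ by $U^{2/(p-1)}w(Ut,Ux)$. The new initial time is less than $1$, and \eqref{Zlow} becomes
\begin{equation}\label{mass}
\iint_{t\le1}|w|^p\gtrsim U^{-\frac{p^2-2p-1}{p-1}}/\log U.
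\end{equation}
In $\{r\le2\Lambda^2\}$, the new damping is $a^\Lambda+a'$, where $a'$ comes from the earlier mirrors. It is $O(U)$ and is supported in $\{r\le U^{-1}\log R\}$. Since $U\ge\Lambda^3$ and $p'<2$,
\begin{equation}\label{aprime}
\|a'\|_{L^{p'}}\lesssim U^{-1/2}\le\Lambda^{-1},\qquad\sup_x\int\frac{(a^\Lambda+a')(y)}{|x-y|}\,dy\lesssim\Lambda.
\end{equation}

\subsection{An upper bound along the beam}
Consider $J(\lambda,e_3,2\Lambda^2)$ with $\lambda=1/\Lambda$. The expected occupation density of the process in \eqref{FK} is at most $\lambda/(2\pi|x-y|)$. Jensen's inequality and \eqref{aprime} therefore give $\Theta\gtrsim1$.

In \eqref{J2}, the support of the damping contributes $O(e^{-\Lambda/2})$, and $\int_{r\le t}e^{-\lambda(t-x_3)}dx\lesssim t\lambda^{-2}$. Hence
\begin{equation}\label{beam}
\mathcal M:=\iint_{\mathcal D}|w|^p\lesssim\Lambda^{6-3p'},\qquad\mathcal D=\{r\le t\le\Lambda^2,\ t-x_3\le2\Lambda\}.
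\end{equation}

\subsection{A reflected test function}
Fix a nonzero $0\le\beta_0\in C_c^\infty(\{|x'|<1/2\})$. Fix $g\in C_c^\infty((-1,3))$ with $g'=-1$ on $[0,2]$ and $g'\le0$ on $[0,\infty)$. Let
\[P(\ell)=\ell^{-1}\beta_0(x'/\ell)\,g(t-x_3-\ell).\]
Then $P(\Lambda)$ is a plane beam, and $\Box P(\Lambda)=O(\Lambda^{-3})$. The function
\[P(r-x_3)=r^{-1}\beta_1(\omega)g(t-r),\qquad\beta_1(\omega)=\frac1{1-\omega_3}\beta_0\Bigl(\frac{\omega'}{1-\omega_3}\Bigr),\]
is a spherical wave, and $\Box[P(r-x_3)]=O(r^{-3})$. Here $\beta_1\ge0$ is smooth and supported in $\{\omega_3<0\}$.

We join the two waves across the mirror. Let $\varphi''(z)=-\Lambda\alpha(\Lambda z)$, with $\varphi(z)=z$ for $z\le-1/\Lambda$. As $\alpha$ is even, $\varphi(z)=0$ for $z\ge1/\Lambda$. Set
\[\Phi_1=P(\Lambda+\varphi(z))-2P(\Lambda).\]
For $t\ge\Lambda/8$, we have $|\Phi_1|+|\partial_t\Phi_1|\lesssim\Lambda^{-1}$. For the same $t$, outside the layer $|z|\le1/\Lambda$, we have $(\Box-a^\Lambda\partial_t)\Phi_1=O(\Lambda^{-3})$.

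Within the layer, both terms of $\Phi_1$ are supported where $\zeta(x'/\Lambda)=1$. There all derivatives of $P$ in $(t,x,\ell)$ are $O(\Lambda^{-1})$, and $\partial_\ell P=-\partial_tP+O(\Lambda^{-2})$. Every term of $\Box\Phi_1$ is $O(\Lambda^{-1})$ except $-|\nabla z|^2\varphi''\partial_\ell P=a^\Lambda\partial_\ell P$. Since $|\varphi|\le1/\Lambda$ in the layer,
\[(\Box-a^\Lambda\partial_t)\Phi_1=2a^\Lambda\bigl(\partial_tP(\Lambda)-\partial_tP(\Lambda+\varphi)\bigr)+O(\Lambda^{-1})=O(\Lambda^{-1}).\]
This error is supported on a set of space-time measure $O(\Lambda)$.

Near the focus we use instead the free wave
\[\Phi_0=-\frac1{2\pi}\int_{\Sp}g'(t-x\cdot\xi)\beta_1(\xi)\,d\xi.\]
It is nonnegative for $r\le t$, and it is a positive constant for $r\le t\le1$. The mean of $\beta_1$ over the circle $\xi\cdot\omega=c$ is $\beta_1(\omega)+O(1-c)$. For $r\le t$, only $1-c\le3/r$ contributes to the integral. If also $\Lambda/8\le t\le\Lambda/4$, then $\Phi_1=r^{-1}\beta_1g(t-r)$, and integration in $c$ gives
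\[|\Phi_0-\Phi_1|+|\partial_t(\Phi_0-\Phi_1)|\lesssim\Lambda^{-2}1_{t-r\le3}.\]

Now let
\[\Phi=\chi_0(4t/\Lambda)\Phi_0+\bigl(1-\chi_0(4t/\Lambda)\bigr)\chi_0(t/\Lambda^2)\Phi_1.\]
Within $\{r\le t\}$, this is supported in $\mathcal D$ and satisfies $\Phi\ge c1_{t\le1}-C\Lambda^{-1}$. The derivatives of the cutoffs act only where $a^\Lambda=0$. Thus, apart from the layer error, $(\Box-a^\Lambda\partial_t)\Phi$ is $O(\Lambda^{-3})$ on a set of measure $O(\Lambda^4)$. On the support of $a'$, the function $\partial_t\Phi$ is bounded and vanishes outside a set of times of measure $O(1)$. By \eqref{aprime},
\[\|L^*\Phi\|_{L^{p'}(r\le t)}\lesssim\Lambda^{-1+1/p'}+\Lambda^{-3+4/p'}+\Lambda^{-1}\lesssim\Lambda^{-1/p}.\]

The data term in \eqref{weak} is nonnegative, since $\Phi$ is a positive constant for $r\le t\le1$. Hence \eqref{weak} and \eqref{beam} give
\[\iint_{t\le1}|w|^p\lesssim\frac{\mathcal M}\Lambda+\Bigl(\frac{\mathcal M}\Lambda\Bigr)^{1/p}\lesssim\Lambda^{-\frac{5-2p}{p(p-1)}}.\]
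We have $U\le\Lambda^{4/\eta}$ and $0\le4p(p^2-2p-1)<\eta(5-2p)$. So this contradicts \eqref{mass} as $j\to\infty$. \qed

\end{document}
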